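\documentclass[11pt,aps,nofootinbib,amsfonts,amssymb]{revtex4}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Veff}{V_{\rm eff}}

\begin{document}

\title{The number of stable bound orbits around static Einstein-Gauss-Bonnet and Lovelock black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static Einstein-Gauss-Bonnet black holes are known to admit stable bound orbits in $6\le d\le 9$ dimensions, above a critical coupling that has been located numerically.
We determine the parameter range exactly, for every $d\ge5$, either sign of the coupling and either sign of the cosmological constant $\Lambda$.
For $\Lambda\ge0$ the stable circular orbits fill at most one interval of radii, and the threshold is algebraic.
For $\Lambda<0$ they fill at most two intervals, and two can occur precisely for $6\le d\le10$, one dimension more than previously found.
We then count the distinct bound orbits of equal energy and angular momentum in Lovelock theories of any order $N$.
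For $d\ge4N+3$ the maximum is exactly $\lceil N/2\rceil-1$ for asymptotically flat or de Sitter black holes, and exactly $\lceil N/2\rceil$ for anti-de Sitter black holes.
\end{abstract}

\maketitle

\section{Introduction}

A particle is on a stable bound orbit if it stays between two finite radii outside the horizon, and continues to do so after a small change of its initial data.
Around a Schwarzschild black hole, such orbits occupy the well formed by the Newtonian attraction and the centrifugal barrier.
The stable circular orbits (SCOs) fill a single interval of radii, which begins at the innermost stable circular orbit (ISCO).
In $d\ge5$ dimensions the attraction decays at least as fast as the barrier, and the well is lost~\cite{Tangherlini}.
A negative cosmological constant restores it, and the resulting orbits have been interpreted as metastable states of the dual field theory~\cite{Berenstein}.

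\medskip
For massless particles, stable trapping leads to slowly decaying waves and possibly to nonlinear instability~\cite{Keir,Cardoso}.
Gannouji et al.~\cite{Gannouji} recently showed that a regular, nonextremal, asymptotically flat Lovelock black hole whose perturbations are free of ghosts has a unique photon sphere, which is unstable.

\medskip
Higher curvature terms can also restore the well for massive particles.
This happens in pure Lovelock theory of order $N$ for $2N+2\le d\le4N$~\cite{Dadhich1,Dadhich2}.
For the Einstein-Gauss-Bonnet (EGB) black holes~\cite{BD}, Bhawal~\cite{Bhawal} found no stable bound orbits in $d=5$.
Rosa and Letelier~\cite{Rosa} found examples in $6\le d\le9$.
For $\Lambda\ge0$, their search on a finite grid found none for $d\ge10$ or for negative coupling.
Konoplya and Zhidenko~\cite{KZ} showed that distant circular orbits are stable around any anti-de Sitter (AdS) Lovelock black hole.

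The closest work to ours is that of Suzuki and Tomizawa~\cite{ST}.
For $6\le d\le9$ they analyzed the large coupling limit and computed numerically the critical coupling $\alpha_c$ below which the orbits disappear.
They also found numerically that, in these dimensions, the effective potential of an EGB-AdS black hole can have two local minima.
Their analysis does not give the thresholds exactly, bound the number of wells, or cover other dimensions and Lovelock orders.

\medskip
In this paper we solve the EGB problem exactly and extend the counting of orbits to all orders.
Table~\ref{tab} summarizes the EGB answer.
The thresholds are explicit algebraic functions of the parameters.
For instance, $\alpha_c=(16+12\sqrt2)\,r_0^2$ for $d=7$ and $\Lambda=0$, where $r_0$ is the horizon radius.
Two wells turn out to exist in $d=10$ as well, although the asymptotically flat black hole has no bound orbit there.
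In Lovelock theory the largest number of bound orbits with the same constants of motion grows linearly with $N$, and we find it exactly for $d\ge4N+3$.
All results are derived analytically.
Decimal values are evaluations of exact formulas by hand, and the proofs do not depend on them.

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c||c|}\hline
 & \multicolumn{4}{c||}{$\alpha>0$} & $\alpha\le0$\\ \cline{2-6}
 & $\ d=5\ $ & $\ 6\le d\le9\ $ & $\ d=10\ $ & $\ d\ge11\ $ & $\ d\ge5\ $\\ \hline\hline
$\ \Lambda\ge0\ $ & 0 & 0 or 1 & 0 & 0 & 0\\ \hline
$\Lambda<0$ & 1 & 1 or 2 & 1 or 2 & 1 & 1\\ \hline
\end{tabular}
\caption{Number of separate intervals of SCO radii around an EGB black hole with coupling $\alpha$.\label{tab}}
\end{table}

The paper is arranged as follows.
Sec.~\ref{sec:setup} introduces the black holes and the stability criterion.
Sec.~\ref{sec:crit} reduces the EGB problem to the shape of one function.
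Secs.~\ref{sec:flat} and~\ref{sec:ads} treat $\Lambda\ge0$ and $\Lambda<0$.
Sec.~\ref{sec:love} deals with Lovelock theories, and Sec.~\ref{sec:sum} discusses the scope of the results.

\section{Setup}\label{sec:setup}

The static, spherically symmetric vacuum black holes of Lovelock gravity~\cite{Lovelock} of order $N$ in $d\ge2N+1$ dimensions are~\cite{BD,Wheeler,MS}
\begin{align}
&ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{d-2}^2,\qquad f=1-r^2\psi,\\
&W(\psi):=\lambda+\psi+\sum_{j=2}^N\alpha_j\psi^j=\mu x^\nu,\qquad x:=\frac1{r^2},\qquad \nu:=\frac{d-1}{2}.\label{eq:W}
\end{align}
Here $\lambda=-2\Lambda/[(d-1)(d-2)]$, the rescaled couplings $\alpha_j$ are arbitrary real numbers, and $\mu>0$ is the mass parameter.
The exterior is the static region outside the event horizon $r=r_0$.
We assume $W'(\psi)>0$ there, since a zero of $W'$ would make $d\psi/dr$ diverge.
Thus $\psi$ increases with $x$.

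The black hole is called flat if $\lambda=0$ and $\psi\to0$ at infinity, and AdS if $\psi$ tends to a negative constant.
It is called de Sitter (dS) if the exterior ends at a cosmological horizon.
In the flat and dS cases, $\psi>0$ throughout the exterior.

EGB theory has the Lagrangian $R-2\Lambda+\alpha_{\rm GB}(R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma})$.
It corresponds to $N=2$ with $\alpha:=\alpha_2=(d-3)(d-4)\alpha_{\rm GB}$.
As in Ref.~\cite{ST} we take the general relativity branch,
\begin{align}
\psi=\frac{\sqrt{1-4\alpha\lambda+4\alpha\mu x^\nu}-1}{2\alpha},\qquad 4\alpha\lambda<1.\label{eq:egb}
\end{align}
On this branch $\psi(0)$ has the sign of $\Lambda$.
For $\Lambda<0$ we write $\lambda=1/L^2$.

A geodesic with mass $m$, energy $E$ and angular momentum $J$ obeys
\begin{align}
\dot r^2=E^2-f\,(m^2+J^2x)=-E^2f\left(\Veff+\frac{m^2}{E^2}\right),\qquad \Veff:=-\frac1f+\ell^2x,\label{eq:rdot}
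\end{align}
where $\ell=J/E$.
We count two kinds of objects.
\begin{itemize}
\item A \emph{bound orbit} with given $(E,J,m)$ is a compact connected component of the set $\dot r^2\ge0$ in the exterior.
It has forbidden radii on both sides, so it is stable.
\item A \emph{stable zone} is a connected component of the set of radii that carry a timelike circular orbit with $d^2\Veff/dr^2>0$.
\end{itemize}

With $D:=x\,d/dx$, define
\begin{align}
h:=x-\psi=\frac{f}{r^2},\quad g:=D\psi-\psi,\quad g_1:=Dg=x^2\psi'',\quad g_2:=Dg_1,\quad A:=2g-g_1 .
\end{align}
Then $Dh=h-g$ and $DA=-x^3\psi'''$.
The circular orbit at $x$ has $\ell^2=\ell^2(x):=g/h^2$, and on it
\begin{align}
\Veff=-\frac{x(h-g)}{h^2},\qquad x\frac{d^2\Veff}{dx^2}=-D\,\ell^2(x)=\frac{hA-2g^2}{h^3}.\label{eq:circ}
\end{align}
So the orbit is timelike when $h>g$.
It is stable when $hA>2g^2$, in which case $\ell^2(x)$ increases with $r$.

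We will see that every EGB black hole has $\psi''>0$.
This has two consequences.
First, $h$ is concave in $x$, so the set $f>0$ is a single interval.
The forbidden set $h>1/\ell^2$ of a massless particle is also an interval.
Hence \emph{EGB black holes have no massless bound orbits}.

Second, if $h>0$ and $hA>2g^2$, then $A>0$, $g=(A+g_1)/2>0$ and $h>2g^2/A>g$.
The circular orbit therefore exists and is timelike.
The stable zones are thus exactly the components of the set where
\begin{align}
A>0\quad\text{and}\quad x>X:=\psi+\frac{2g^2}{A}.\label{eq:crit}
\end{align}
Note that $X>\psi+g=D\psi>0$ wherever $A>0$.

Every local minimum of $\Veff$ lies in the closure of a zone, on which $\ell^2(x)$ is strictly monotonic.
So at fixed $\ell$ there are at most as many minima as zones.
In particular, massive bound orbits exist if and only if a zone exists.

Differentiating $X$ gives the identity on which our analysis rests:
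\begin{align}
D\left(\frac Xx\right)=\frac{g\,Q}{xA^2},\qquad Q:=3g_1A-2g\,DA=2g(g_1+g_2)-3g_1^2.\label{eq:Q}
\end{align}
The ratio $Q/(2x^2g^2)$ is the classical Schwarzian derivative of $f$ with respect to $x$.
Marginally stable orbits of other metrics have been counted by applying Sturm's theorem to the marginal stability equation~\cite{Ono}.
Here we use $Q$ instead, because as a function of $\psi$ it does not involve the mass.

\section{Critical mass function}\label{sec:crit}

Let $\alpha>0$, and put
\begin{align}
\kappa:=\frac1{\sqrt{1-4\alpha\lambda}},\qquad a:=\frac{d-1}{4}\ge1 .
\end{align}
Thus $\kappa>1$ for $\Lambda<0$, and $\kappa\le1$ for $\Lambda\ge0$.
In units where $2\alpha\kappa=1$, Eq.~(\ref{eq:egb}) reads
\begin{align}
\psi=u-\kappa,\qquad u:=\sqrt{1+Cx^\nu}\in(1,\infty).
\end{align}
The constant $C$ is the dimensionless mass.
In arbitrary units,
\begin{align}
C=\frac{2\kappa\mu}{(2\alpha\kappa)^{\nu-1}}=\frac{(x_0+\kappa)^2-1}{x_0^\nu},\qquad x_0:=\frac{2\alpha\kappa}{r_0^2}.\label{eq:C}
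\end{align}
Set $z:=a/u^2\in(0,a)$ and $\Delta:=a^2-1+3z^2$.
From $Du=a(u-1/u)=u(a-z)$ we obtain
\begin{align}
&g=(a-1)u-\frac au+\kappa,\qquad g_1=(a-1+z)\,Du,\qquad g_1+g_2=\Delta\,Du,\label{eq:g}\\
&A=(a-1)(2-a)u+2\kappa-\frac{3a}{u}+\frac{a^2}{u^3},\qquad \frac{dA}{du}=3z(1-z)-(a-1)(a-2).\label{eq:A}
\end{align}
In particular $\psi''>0$.

\subsection{The cases $\alpha\le0$ and $d\ge11$}\label{sec:easy}

For $\alpha>0$ and $d\ge11$ we have $(a-1)(a-2)\ge3/4\ge3z(1-z)$, so $DA\le0$.
For $\alpha\le0$, Eq.~(\ref{eq:egb}) expands as $\psi(0)+\sum_{j\ge1}c_jx^{j\nu}$ with $c_1>0$ and $c_j\ge0$.
Since $\nu\ge2$, this gives $\psi''>0$ and $\psi'''\ge0$, so again $DA\le0$.

Now $A=-2\psi(0)$ at $x=0$.
If $\Lambda\ge0$, then $A\le0$ everywhere and there is no zone.
If $\Lambda<0$, then $A>0$ on a single interval starting at $x=0$.
On it $Q\ge3g_1A>0$, so $X/x$ increases.
Also $X=O(x^\nu)$ as $x\to0$, so $X/x$ starts from zero.
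There is therefore exactly one zone, and it extends to infinity.

\subsection{The cases $\alpha>0$ and $5\le d\le10$}

Define the critical mass function
\begin{align}
C_*(u):=\begin{cases}(u^2-1)\left(u-\kappa+2g^2/A\right)^{-\nu}&(A>0),\\ 0&(A\le0).\end{cases}\label{eq:Cstar}
\end{align}
It depends on $d$ and $\kappa$ but not on $C$.
It is continuous on $(1,\infty)$, because $g=g_1/2>0$ at a zero of $A$.
The criterion~(\ref{eq:crit}) becomes
\begin{align}
C<C_*(u).
\end{align}
By Eq.~(\ref{eq:g}), $Q=2\Delta\,Du\,[\kappa-K(u)]$, where
\begin{align}
K(u):=\frac{uP(z)}{2\Delta},\qquad P(z):=(a-1)^2(a-2)+5(a^2-1)z+(12-9a)z^2+3z^3.\label{eq:K}
\end{align}
Since $C_*=C(x/X)^\nu$, Eq.~(\ref{eq:Q}) gives
\begin{align}
{\rm sign}\,\frac{dC_*}{du}={\rm sign}\,(K-\kappa)\qquad\text{wherever }C_*>0.\label{eq:sign}
\end{align}
Thus $C_*$ is nondecreasing on any interval where $K\ge\kappa$, and nonincreasing on any interval where $K\le\kappa$.

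The behavior of $C_*$ at the ends is as follows.
We have $A(1)=2(\kappa-1)$ and $(dA/du)(1)=-2(a-1)(2a-1)$.
For $\kappa\le1$ and $d\ge6$, $C_*$ therefore vanishes near $u=1$.
For $\kappa>1$ we have $X=O(u-1)$, so $C_*\to\infty$ as $u\to1$.
As $u\to\infty$, the bound $X>u-\kappa$ gives $C_*\to0$ for $d\ge6$.
By Eq.~(\ref{eq:A}), $C_*$ is positive at large $u$ for $d\le9$, and vanishes at large $u$ for $d=10$.

It remains to find the shape of $K$, which depends only on $d$.
We have $K(1)=1$ and
\begin{align}
\frac{dK}{du}=\frac{(P-2zP')\Delta+12z^2P}{2\Delta^2}=\frac{(a-1+z)R(z)}{2\Delta^2},
\end{align}
where
\begin{align}
R(z)={}&(a-1)^2(a+1)(a-2)-3(a^2-1)(2a+1)z\nonumber\\
&+3(a-1)(16a+1)z^2+(27-18a)z^3-9z^4 .
\end{align}
For $a>1$, $R(a)=2(a-1)(2a+1)(2a-1)^2>0$, while $R<0$ at large $z$.
So $R$ has a root with $z>a$.
Descartes' rule of signs now fixes the roots in $(0,a)$.

For $6\le d\le9$, the coefficients of $R$ change sign twice and $R<0$ at small $z>0$.
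There is exactly one root in $(0,a)$.
As $u$ grows, $K$ rises from $1$ to a maximum $\kappa_+$ and then falls.
Its limit is $-\infty$ for $d\le8$ and $0$ for $d=9$.

For $d=10$,
\begin{align}
R=\frac{325}{256}-\frac{2145}{32}z+\frac{555}{4}z^2-\frac{27}{2}z^3-9z^4
\end{align}
has three sign changes.
It is positive at $z=0$ and $z=3/4$, and negative at $z=1/10$ and $z=1/4$.
So it has exactly two roots in $(0,a)$, and they satisfy
\begin{align}
z_1<\frac1{10},\qquad \frac14<z_2<\frac34.\label{eq:z12}
\end{align}
As $u$ grows, $K$ rises from $1$ to a local maximum $\kappa_+$ at $z_2$, falls until $z_1$, and then rises to $+\infty$.

For $d=5$, Eq.~(\ref{eq:K}) reduces to the increasing function $K=(u+1/u)/2$, and $C_*\to1$ as $u\to\infty$.
A black hole must have $C>1$.
Indeed, the concave function $h$ turns negative at the horizon, so the limit $1-\sqrt C$ of $h/x$ is negative.
If $\kappa\le1$, $C_*$ is nondecreasing, so $C_*\le1<C$ and there is no zone.
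If $\kappa>1$, $C_*$ first falls from infinity and then rises to $1$.
There is then exactly one zone, which extends to infinity.

\section{Bound orbits with $\Lambda\ge0$}\label{sec:flat}

\noindent{\bf Result 1.}
{\it An EGB black hole with $d\ge5$ and $\Lambda\ge0$ has no bound orbit unless $\alpha>0$ and $6\le d\le9$.
In that case $K(u)=\kappa$ has exactly one root $u_2>1$, and $C_*(u_2)>0$.
Bound orbits exist if and only if
\begin{align}
C<C_*(u_2),\label{eq:res1}
\end{align}
and the SCOs then fill a single bounded interval of radii.}

\medskip
The cases $\alpha\le0$, $d=5$ and $d\ge11$ were settled above.
For $d=10$ and $\kappa\le1$,
\begin{align}
A\le A\big|_{\kappa=1}=-\frac{(u-1)\left[u(5u^2-27u+81)+81\right]}{16u^3}<0,
\end{align}
so there is no zone.

Let $6\le d\le9$.
Since $0<\kappa\le1$, the shape of $K$ shows that $K-\kappa$ is positive up to a single root $u_2$ and negative beyond it.
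By Eq.~(\ref{eq:sign}), $C_*$ rises from zero to its maximum at $u_2$ and then decays to zero.
The maximum is positive because $C_*>0$ at large $u$.
This proves Result~1.
The ISCO and the outermost SCO are the two roots of $C_*(u)=C$.

For $\Lambda=0$, Eq.~(\ref{eq:C}) gives $C=(x_0+2)/x_0^{\nu-1}$, which decreases from infinity to zero as $x_0=2\alpha/r_0^2$ grows.
So Eq.~(\ref{eq:res1}) is equivalent to $\alpha>\alpha_c$, where $\alpha_c/r_0^2$ is the algebraic number determined by
\begin{align}
K(u_2)=1,\qquad \frac{x_c+2}{x_c^{\nu-1}}=C_*(u_2),\qquad \alpha_c=\frac{x_c}{2}\,r_0^2 .
\end{align}
In $d=7$ the root is $u_2=3$, where $g=2$, $A=4/3$, $X=8$ and $C_*=1/64$.
Hence $x_c^2=64(x_c+2)$, and
\begin{align}
\alpha_c=(16+12\sqrt2)\,r_0^2\qquad(d=7).
\end{align}
In $d=9$, $u_2\approx4.7975$ is the root greater than one of $u^4-4u^3-4u^2+4=0$, and $\alpha_c\approx640.6\,r_0^2$.
These agree with the numerical values $32.97$ and $640.6$ of Ref.~\cite{ST}.
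Result~1 also confirms the expectation stated there that dS black holes behave qualitatively like flat ones.

\section{Two stable zones with $\Lambda<0$}\label{sec:ads}

Define
\begin{align}
\kappa_-:=1\quad(6\le d\le9),\qquad \kappa_-:=\frac18\sqrt{162-7\sqrt{21}}\quad(d=10).
\end{align}
For $\kappa_-<\kappa<\kappa_+$, let $u_1<u_2$ be the two smallest roots of $K(u)=\kappa$ in $u>1$.

\medskip
\noindent{\bf Result 2.}
{\it An EGB black hole with $d\ge5$ and $\Lambda<0$ has one stable zone extending to infinity, and at most one other.
The second zone exists if and only if
\begin{align}
\alpha>0,\qquad 6\le d\le10,\qquad \kappa_-<\kappa<\kappa_+,\qquad C_*(u_1)\le C<C_*(u_2).\label{eq:res2}
\end{align}
In each of these five dimensions $\kappa_-<\kappa_+$, and $C_*(u_1)<C_*(u_2)$ for every $\kappa$ in this range.
The potential $\Veff$ never has more than two local minima.
It has two negative minima for some $\ell$ if and only if Eq.~(\ref{eq:res2}) holds with $C>C_*(u_1)$.}

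\medskip
By Sec.~\ref{sec:crit}, only $\alpha>0$ and $6\le d\le10$ remain.
Here $\kappa>1$, so $C_*$ starts from $+\infty$ at $u=1$.
This gives the zone that extends to infinity.
In $d=10$, $C_*$ vanishes on the final interval where $K\ge\kappa$, because it is nondecreasing there and zero at large $u$.

Suppose first that $K$ does not cross $\kappa$ from above.
Then $C_*$ is nonincreasing, and there is only one zone.

Otherwise $K$ crosses $\kappa$ upward at $u_1$ and downward at $u_2$.
Then $C_*$ is nonincreasing up to $u_1$, nondecreasing from $u_1$ to $u_2$, and nonincreasing afterward.
These monotonicities are strict wherever $C_*>0$.
A second zone therefore exists exactly when $C_*(u_1)\le C<C_*(u_2)$.
This range is nonempty exactly when $C_*(u_2)>0$, that is, when $A(u_2)>0$.

For $6\le d\le9$, the downward crossing exists precisely when $1<\kappa<\kappa_+$.
Moreover $C_*(u_2)>0$, since $C_*$ is positive at large $u$.

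For $d=10$ we use $Q(u_2)=0$.
By the second form of $Q$ in Eq.~(\ref{eq:Q}), $g(u_2)>0$.
By the first form, $A(u_2)$ has the sign of
\begin{align}
\frac{dA}{du}=3z(1-z)-\frac5{16}=3(z-z_-)(z_+-z),\qquad z_\pm=\frac{6\pm\sqrt{21}}{12}.
\end{align}
Eq.~(\ref{eq:z12}) gives $z_1<z_-<z_2<z_+$.
The crossing lies in $z_1<z<z_2$, where $K$ increases with $z$.
Hence there is a crossing with $A(u_2)>0$ if and only if $K|_{z_-}<\kappa<\kappa_+$.
At $z=z_-$ we have $Q=3g_1A$, so $K|_{z_-}$ is the value of $\kappa$ for which $A$ vanishes there.
By Eq.~(\ref{eq:A}), this value is $\frac32\sqrt{z_-}\,(3-2z_-)=\kappa_-$.
This proves the statements about zones.

There are at most two minima because there are at most two zones.
Suppose that $C_*(u_1)<C<C_*(u_2)$.
The zones are then separated by a gap in which $\ell^2(x)$ decreases with $r$.
At the outer edge of the inner zone we have $h>g$, so $Dh>0$, and concavity gives $h>h(0)$.
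At that edge, therefore,
\begin{align}
\ell^2(x)=\frac{g}{h^2}<\frac1h<\frac1{h(0)}=\lim_{r\to\infty}\ell^2(x).
\end{align}
Any slightly smaller value of $\ell^2$ is attained in both zones, and gives two negative minima.
If instead $C=C_*(u_1)$, the zones touch, $\ell^2(x)$ is monotonic across both, and there is at most one minimum.
This completes the proof.

\medskip
Since $4\alpha/L^2=1-\kappa^{-2}$, the bounds on $\kappa$ restrict the theory, and the bounds on $C$ restrict the mass.
In $d=9$, $\kappa_+\approx1.700$ gives $4\alpha/L^2\lesssim0.654$.
This matches the critical point $\alpha=46.66\,r_0^2$, $L=16.89\,r_0$ of Ref.~\cite{ST}.
In $d=10$, $\kappa_+\approx1.953$, and the new window is
\begin{align}
0.507\lesssim\frac{4\alpha}{L^2}\lesssim0.738 .
\end{align}
An example that is easy to check is $4\alpha/L^2=5/9$, or $\kappa=3/2$.
Eq.~(\ref{eq:A}) gives $A=1$, $-15/32$ and $145/1024$ at $u=1$, $3/2$ and $4$.
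Every sufficiently light black hole of this ten-dimensional theory thus has two zones.

For later use, we note that the two wells in $d=10$ can hold particles with identical $(E,J,m)$.
Take $\kappa$ slightly below $\kappa_+$, so that $C_*(u_1)>0$.
At $C=C_*(u_1)$, the function $-1/f$ is strictly convex in $x$ near the point $u=u_1$.
For slightly larger $C$ it develops a short concave piece, and hence a double tangent with both contact points nearby.
If $-\ell^2$ is the slope of this tangent, $\Veff$ has two equal negative minima.
A level $-m^2/E^2$ just above them gives two bound orbits.

\section{Bound orbits in Lovelock theories}\label{sec:love}

We now allow any order $N$.
Let $n$ be the number of bound orbits with the same $(E,J,m)$.
We maximize $n$ over these constants, the couplings and the black holes of Sec.~\ref{sec:setup}.

\medskip
\noindent{\bf Result 3.}
{\it Let $d\ge2N+2$.
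\begin{enumerate}
\item[(i)] If $d\ge4N+3$, the maximum of $n$ is $\lceil N/2\rceil-1$ for flat and for dS black holes, and $\lceil N/2\rceil$ for AdS black holes.
\item[(ii)] For massless particles around flat or dS black holes, the maximum is $\lceil N/2\rceil-1$ in every such dimension.
\item[(iii)] In every such dimension the maximum is at least the value in (i), and at most $3N/2$.
\end{enumerate}}

\noindent
The example at the end of Sec.~\ref{sec:ads} shows that, for $N=2$, the condition $d\ge4N+3$ cannot be weakened.

\subsection{Turning points}

Suppose there are $n\ge1$ bound orbits.
After a slight increase of $E$, each contains a point with $\dot r^2>0$, and they are still separated by points with $\dot r^2<0$.
We may then also assume $J\ne0$.
Since $\dot r^2\to E^2$ at the event horizon, there are at least $2n+1$ turning points.
With $b:=m^2/J^2$ and $c:=E^2/J^2$, Eq.~(\ref{eq:rdot}) becomes
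\begin{align}
\dot r^2=\frac{J^2(x+b)}{x}\,[\psi(x)-\sigma(x)],\qquad \sigma(x):=x-\frac{cx}{x+b}.\label{eq:sigma}
\end{align}

If $b=0$ or $c\le b$, $\sigma$ increases for all $x>0$.
If $c>b>0$, it first decreases from zero to a negative minimum and then increases.
The decreasing branch contains at most one turning point, because $\psi(x)$ increases.
It contains none in the flat and dS cases, where $\psi>0$.

Let $x=\xi(\psi)$ be the inverse of the increasing branch.
By Eq.~(\ref{eq:W}), the turning points on this branch give distinct zeros of
\begin{align}
F(\psi):=W(\psi)-\mu\,y(\psi),\qquad y:=\xi^\nu .
\end{align}
For $k=N+1$ we have $F^{(k)}=-\mu\,y^{(k)}$, from which all the couplings have dropped out.

\subsection{Sign of $y^{(k)}$}

We claim the following for $b,c>0$, $k\ge2$ and $\nu\ge2k-1$, in the interior of the domain of $y$.
\emph{The derivative $y^{(k)}$ is positive for $\psi\ge0$.
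For $\psi<0$ it is positive if $k$ is odd, and has at most one zero if $k$ is even.}

To prove this, write
\begin{align}
\sigma(\zeta)-\psi=\frac{(\zeta-\xi)(\zeta-\eta)}{\zeta+b},\qquad \xi\eta=-b\psi,\qquad(\xi+b)(\eta+b)=bc,
\end{align}
with $\eta<\xi$.
As $\psi$ grows, $\xi$ increases and $\eta$ decreases.
The first derivative $y'$ is the residue of $\nu\zeta^{\nu-1}/[\sigma(\zeta)-\psi]$ at $\zeta=\xi$.
Differentiating $k-1$ more times under the contour integral gives
\begin{align}
y^{(k)}=\nu\,(k-1)!\,\rho_\xi,\qquad \rho_\xi:=\mathop{\rm Res}_{\zeta=\xi}\frac{H(\zeta)}{(\zeta-\xi)^k(\zeta-\eta)^k},\qquad H:=\zeta^{\nu-1}(\zeta+b)^k .
\end{align}

If $\psi\ge0$, then $\eta\le0$.
The substitution $s=(\zeta-\xi)/(\zeta-\eta)$ shows that $(\xi-\eta)^{2k-1}\rho_\xi$ is the coefficient of $s^{k-1}$ in
\begin{align}
(\xi-\eta s)^{\nu-1}\,(1-s)^{-(\nu+1-2k)}\left(\xi+b+\frac{(\xi-\eta)s}{1-s}\right)^k .
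\end{align}
Because $\nu\ge2k-1$, the first two factors have nonnegative Taylor coefficients through order $k-1$, and positive constant terms.
All coefficients of the third factor are positive.
Hence $\rho_\xi>0$.

If $\psi<0$, then $0<\eta<\xi$, and we also use the residue $\rho_\eta$ of the same function at $\zeta=\eta$.
The function $H$ is a positive combination of powers $\zeta^p$ with $p\ge2k-2$, some with $p>2k-2$.
Its derivatives through order $2k-1$ are therefore positive for $\zeta>0$.
The sum $\rho_\xi+\rho_\eta$ is the divided difference of $H$ with $k$-fold nodes at $\xi$ and $\eta$.
The Genocchi-Hermite formula~\cite{deBoor} for it reads
\begin{align}
(\xi-\eta)^k(\rho_\xi+\rho_\eta)=S:=\frac1{[(k-1)!]^2}\int_\eta^\xi\left[\frac{(\xi-\zeta)(\zeta-\eta)}{\xi-\eta}\right]^{k-1}H^{(2k-1)}(\zeta)\,d\zeta .
\end{align}
The bracket equals $[(\xi-\zeta)^{-1}+(\zeta-\eta)^{-1}]^{-1}$.
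Both it and the interval of integration grow with $\psi$, so $S$ is positive and strictly increasing.

Expanding about $\zeta=\eta$ gives $(\xi-\eta)^k\rho_\eta=(-1)^kU$, where
\begin{align}
U:=\sum_{i=0}^{k-1}\binom{2k-2-i}{k-1}\frac{H^{(i)}(\eta)}{i!\,(\xi-\eta)^{k-1-i}}
\end{align}
is positive and decreases with $\psi$.
Thus
\begin{align}
(\xi-\eta)^k\rho_\xi=S-(-1)^kU .
\end{align}
This is positive for odd $k$ and strictly increasing for even $k$, which proves the claim.

\subsection{Upper bounds}

For $k=N+1$, the condition $\nu\ge2k-1$ is $d\ge4N+3$.
For massless particles the claim is not needed.
In that case $y=(\psi+c)^\nu$, and $y^{(N+1)}>0$ as soon as $\nu>N$, that is, $d\ge2N+2$.

In the flat and dS cases, the $2n+1$ turning points give zeros of $F$ with $\psi>0$.
There is always one more zero in $\psi\ge0$.
In the dS case, and in the flat case with $c>b$, the outer end of the exterior has $\dot r^2>0$, which forces another turning point.
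In the flat case with $c\le b$, we have $\xi(0)=0$ and hence $F(0)=0$.
Since $F^{(N+1)}<0$ for $\psi>0$, Rolle's theorem gives $2n+2\le N+1$.
This is $n\le\lceil N/2\rceil-1$.

In the AdS case, at least $2n$ turning points lie on the increasing branch.
By the claim and Rolle's theorem, $F$ has at most $N+1$ zeros for even $N$, and at most $N+2$ for odd $N$.
In both cases $n\le\lceil N/2\rceil$.

For the bound in (iii), all turning points are positive zeros of
\begin{align}
(x+b)^NW(\sigma(x))-\mu x^\nu(x+b)^N .
\end{align}
The first term is a polynomial of degree at most $2N$.
The second contributes only negative coefficients, at exponents $\ge\nu>N$.
There are at most $N$ sign changes among the exponents $\le N$.
At most $N$ of the later coefficients are positive, so they add at most $2N+1$ sign changes.
Descartes' rule, which holds for real exponents, gives $2n+1\le3N+1$.

\subsection{Black holes attaining the bounds}

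Let $M=2\lceil N/2\rceil-1$ be the largest odd integer not exceeding $N$.
Let $T$ be the Taylor polynomial of degree $M$ of $x^\nu$ at $x=1$.
Since $\nu>M$ and $M$ is odd, the Lagrange remainder gives
\begin{align}
T(x)<x^\nu,\qquad T'(x)>\nu x^{\nu-1}\qquad(0\le x<1).\label{eq:T}
\end{align}
For $x\ge1$, $T'>0$ because all the Taylor coefficients are positive.
So $T'>0$ on $[0,\infty)$, and $T$ has a zero $c\in(0,1)$.
Choose
\begin{align}
W(\psi)=\frac{T(\psi+c)}{T'(c)},\qquad \mu=\frac1{T'(c)} .\label{eq:ex}
\end{align}
Then $W(0)=0$, $W'(0)=1$ and $W'>0$ for $\psi\ge0$.
The metric is determined by $T(\psi+c)=x^\nu$.

For $0<x<1$, Eq.~(\ref{eq:T}) gives $x<\psi+c<1$, and so
\begin{align}
\frac{d\psi}{dx}=\frac{\nu x^{\nu-1}}{T'(\psi+c)}<1 .
\end{align}
Hence $f>0$ on $0<x\le1$.
At large $x$, $\psi/x\to\infty$ because $\nu>M$.
This is therefore a flat black hole whose exterior contains $x=1$.

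Now replace $T$ by the polynomial of degree $M$ that interpolates $x^\nu$ at $M+1$ distinct points close to $1$.
Replace $c$ by the nearby zero of the new polynomial.
The coefficients change arbitrarily little, so Eq.~(\ref{eq:ex}) still defines a flat black hole, with all the nodes in its exterior.

For a massless particle with $E^2/J^2=c$, Eq.~(\ref{eq:sigma}) shows that $\dot r^2$ has the sign of
\begin{align}
T(\psi+c)-T(x)=x^\nu-T(x).
\end{align}
By the interpolation error formula, this changes sign at each of the $M+1$ nodes and is positive outside them.
We can thus choose $M+2$ radii in the exterior at which $\dot r^2$ has the signs $+,-,+,\dots,-,+$.
Each interior plus sign lies in a separate bound orbit, so $n\ge(M-1)/2=\lceil N/2\rceil-1$.

These finitely many strict inequalities survive three small changes.
If $N$ is even, adding $\epsilon\psi^N$ to $W$ with small $\epsilon>0$ makes the order exactly $N$.
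A small $b>0$ makes the particle massive.
A small $\lambda<0$ or $\lambda>0$ makes the black hole dS or AdS, respectively.
In the AdS case a massive particle cannot reach infinity, so the outermost plus sign lies in one more bound orbit, and $n\ge\lceil N/2\rceil$.
This completes the proof of Result~3.

\section{Discussion}\label{sec:sum}

We have determined exactly when static EGB black holes on the general relativity branch admit stable bound orbits.
The thresholds found numerically in Ref.~\cite{ST} are extrema of the single function $C_*$, and its shape excludes any further well.
With $\Lambda<0$, two wells occur up to $d=10$ and never beyond.
For Lovelock black holes in $d\ge4N+3$, one more bound orbit with the same constants of motion becomes possible with every two orders in the curvature.

\medskip
Result~3 leaves some cases open.
For $N\ge3$ and $2N+2\le d\le4N+2$, we have bounded the maximum for massive particles on both sides but have not determined it, and we have not treated $d=2N+1$.
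Also, Result~3 counts bound orbits with a common $(E,J,m)$.
Each of them contains a local minimum of $\Veff$, but minima at different depths may be more numerous.

\medskip
Our results concern geodesics on fixed backgrounds.
Small Lovelock black holes are known to be unstable to gravitational perturbations~\cite{TS}.
Moreover, according to Ref.~\cite{Gannouji}, a stable photon sphere occurs only where the vector perturbations fail to be hyperbolic.
The examples of Sec.~\ref{sec:love} have such photon spheres for $N\ge3$, and their couplings are not required to be positive.
The upper bounds remain valid if one imposes dynamical stability or positivity of the couplings.
Finding the sharp bounds under those restrictions is a natural next problem.

\end{document}
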